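\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\can}{can}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\begin{center}
{\Large\bf The weight filtrations of a nilpotent cone:\\ descent and vanishing on the permutohedral variety}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A degeneration of Hodge structures in $n$ variables has a weight filtration for each face of its monodromy cone. These filtrations split simultaneously along a chain of faces, and they define a toric vector bundle on the permutohedral variety. We show that they compute the image of every monomial in the logarithms of monodromy. For the lowest piece of the Hodge filtration we prove a vanishing theorem: in any weight, the bundle has no higher cohomology after any nef twist. We also describe its sections and their syzygies. The vanishing fails for the next Hodge piece.
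\end{abstract}

\section{Introduction}

Near a point of a normal crossing divisor, a unipotent polarized variation of Hodge structure is described by a vector space $L$ with commuting nilpotent operators $N_i$, $i\in M=\{1,\dots,n\}$. For $I\subset M$ put $N_I=\sum_{i\in I}N_i$, and let $W^I$ be the monodromy filtration of $N_I$, centered at $0$. For $\alpha\in\Z^n$ we write $\alpha(I)=\sum_{i\in I}\alpha_i$, and $\alpha_J$ denotes $\alpha$ with the entries outside $J$ replaced by $0$. For $\alpha\in\N^n$ we write $N^\alpha=\prod N_i^{\alpha_i}$.

\smallskip
\noindent{\it Hypothesis 1.} The system $(L,N_1,\dots,N_n)$ is {\em polarizable}: it is the complexification of a real polarized nilpotent orbit, or a direct summand of such a system.

\smallskip
The $SL_2$-orbit theorem describes the $W^I$ when $I$ runs through one chain of subsets. Our problem is to understand them all together. El Zein [EZ], following Kashiwara and Kawai [KK1], assembles them into complexes indexed by chains. He computes these complexes from a key lemma asserting that
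$$\Gr^{W^M}_rL\simeq\bigoplus_{m_1+\dots+m_n=r}\Gr^{W^n}_{m_n}\cdots\Gr^{W^1}_{m_1}L .$$
This holds for external tensor products but is false in general. If $L=\C^2$ and $N_1=N_2\ne0$, the left side is nonzero for $r=\pm1$ and the right side for $r=\pm2$. We keep his indexing by chains and use none of his results.

To a function $f$ on subsets of $M$ we attach in \S1.2 a complex $C(L,f)$, built from the spaces $W^I_{f(I)}L$. We prove that, for a wide range of $f$, its cohomology is unchanged when $L$ is replaced by $N_iL$ and $f$ is shifted. There are two main consequences.

\smallskip
\noindent{\em {\bf Theorem A (monomials).} For every $\alpha\in\N^n$ there is a natural chain of quasi-isomorphisms
$$\Tot_{J\subset M}\;C(L,\alpha_{M-J}-\alpha_J)\;\simeq\;\Tot_{J\subset M}\;N^{\alpha_J}L .\leqno(1)$$
On both sides $J$ contributes $|J|$ to the degree, and the map from $J$ to $J\cup i$ is $\pm N_i^{\alpha_i}$.}

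\smallskip
As a result, the rank of every monomial $N^\alpha$ is determined by the numerical types of the $n!$ $SL_2$-orbits of the cone; see formula (5). The second theorem needs a grading.

\smallskip
\noindent{\it Hypothesis 2.} We are given a grading $L=\bigoplus_{p\ge0}L^p$ with $N_iL^p\subset L^{p-1}$. We put $Q=L^0$ and $Q_\alpha=Q\cap N^\alpha L$.

\smallskip
For a nilpotent orbit, Deligne's splitting of the limit Hodge filtration gives such a grading, and $Q$ is dual to the top Hodge space. The $W^I$ are graded, so $C(L,f)=\bigoplus_p C(L^p,f)$. Recall that $f$ is {\em submodular} if $f(\emptyset)=0$ and $f(I\cup J)+f(I\cap J)\le f(I)+f(J)$.

\smallskip
\noindent{\em {\bf Theorem B (vanishing).} For every submodular integer valued $f$, we have $H^jC(Q,f)=0$ for $j>0$, and
$$H^0C(Q,f)=\bigcap_{I\ne\emptyset}W^I_{f(I)}Q=\sum_\alpha Q_\alpha ,\leqno(2)$$
the sum being over the $\alpha\in\N^n$ with $\alpha(I)+f(I)\ge0$ for all $I$.}

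\smallskip
In \S3.1 this becomes the vanishing of the higher cohomology of all nef twists of a toric vector bundle.

The closest earlier results are as follows. For $\alpha=(1,\dots,1)$, Theorem A is the formula of [KK1] for local intersection cohomology, closely related to the $L^2$ theorems of [CKS2] and [KK2]. For an orbit of weight one whose $N_i$ have rank one, our bundle is, up to conventions, a tautological bundle of a realizable matroid [BEST]. Vanishing theorems for tensor constructions on those bundles are due to Eur [Eu] and to Berget and Fink [BF]. Like Eur, we project the permutohedral fan by forgetting one element. In weight one, (2) contains a theorem of Conca and Herzog [CH]. Monomials in nef classes are studied by Hu and Xiao [HX], and the numerical types of nilpotent cones in [BPR] and [KPR].

The rest of this section collects the results we quote and defines the complexes. The key lemma, the descent theorem and the proofs of Theorems A and B are in \S2. The toric interpretation, the syzygies and the examples are in \S3. All the results concern the local structure of a degeneration.

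\subsection{Preliminaries on nilpotent orbits}

Polarizable systems are stable under tensor products and Schur functors. They are also stable under adding variables together, and under omitting a variable (give it a fixed value with large imaginary part). We use the following known results. In (R2)--(R4), $(L,F,S)$ is a real polarized nilpotent orbit of weight $w$.

\paragraph{(R1) Splitting along a chain} ([CK], [CKS1, Theorem 4.20]). Let $\tau=(I_1\subset\dots\subset I_r)$ and $I_0=\emptyset$. The filtrations $W^{I_j}$ are split by a common $\Z^r$-grading. We write $\Gr^\tau L$ for the associated graded space and $m(I_1),\dots,m(I_r)$ for the degrees, with $m(\emptyset)=0$. The operator $N_{I_j-I_{j-1}}$ preserves $W^{I_l}$ for $l<j$ and lowers it by $2$ for $l\ge j$. On $\Gr^\tau L$ it satisfies the hard Lefschetz theorem for the {\em relative weight} $m(I_j)-m(I_{j-1})$.

\paragraph{(R2) Positivity} ([CK], [CKS1]). For an orbit in two variables $N',N''$, the bigraded pieces carry Hodge structures. If $x\neq0$ has type $(p,q)$ and is primitive for both operators, with relative weights $(m,c)$, then
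$$\sqrt{-1}^{\,p-q}\,S(x,N'^mN''^c\bar x)>0 .$$

\paragraph{(R3) The descent lemma} ([CKS2, \S1], [KK2]). The space $L'=N_iL$, with $F'^p=N_iF^{p+1}$ and $S'(N_iu,N_iv)=S(u,N_iv)$, is a polarized nilpotent orbit of weight $w-1$ in the same variables. Moreover $W^M_kL'=N_iW^M_{k+1}L$.

\paragraph{(R4) Purity} ([CKS2, \S1], [KK2]). Give each term of the complex
$$L\to\bigoplus_iN_iL\to\bigoplus_{i<j}N_iN_jL\to\cdots$$
its own filtration $W^M$, centered at $0$. Then all the cohomology has weights $\le0$.

\paragraph{(R5) Matroids} ([BHMPW], [EL]). The augmented Chow ring of a matroid of rank $d$ on a set $E$ satisfies Poincar\'e duality in degree $d$. It satisfies the hard Lefschetz theorem and the Hodge--Riemann relations on its ample cone. It is generated by nef classes $h_G$, $G\subset E$, and
$$\deg(h_{G_1}\cdots h_{G_d})=\begin{cases}1&\text{if }\operatorname{rk}\bigcup_{t\in T}G_t\ge|T|\text{ for all }T\subset\{1,\dots,d\},\\0&\text{otherwise.}\end{cases}$$

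\medskip
Throughout, $W^IL'$ means the monodromy filtration of $N_I$ acting on $L'$, and not the filtration induced from $L$. Write $\can:L\to L'$ for $N_i$ and $\var:L'\to L$ for the inclusion. Let $e_i$ be the $i$-th basis vector of $\Z^n$. Then
$$\can\,W^I_kL\subset W^I_{k-e_i(I)}L',\qquad \var\,W^I_kL'\subset W^I_{k-e_i(I)}L .\leqno(3)$$
For $i\in I$ this is (R3) for the variables in $I$. For $i\notin I$ it holds because a map commuting with a nilpotent operator preserves its monodromy filtration.

\subsection{Complexes indexed by chains}

A {\em chain} is a totally ordered set of nonempty subsets of $M$. Let $f$ be an integer valued function on subsets with $f(\emptyset)=0$. A vector $\alpha$ is regarded as the function $I\mapsto\alpha(I)$. For a chain $\sigma$ put
$$L_f(\sigma)=\bigcap_{I\in\sigma}W^I_{f(I)}L .$$

\noindent{\em Definition. The complex $C(L,f)=C_M(L,f)$ is the sum of the $L_f(\sigma)$ over the chains containing $M$, with $\sigma$ placed in degree $n-|\sigma|$. Its differential is the alternating sum of the inclusions obtained by removing a member other than $M$. We put $C_\emptyset(L,f)=L$.}

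\smallskip
These chains are the interior cells of the barycentric subdivision of a simplex. Hence $H^0C(L,f)=\bigcap_IW^I_{f(I)}L$. For the same reason, if all the $L_f(\sigma)$ are equal to $L$, the complex is a resolution of $L$.

Fix $i\in M$. Let $T(L,f)$ be the complex defined in the same way from the chains whose largest member is $M$ or $M-i$. When $n=1$ the empty chain is included. There is an exact sequence
$$0\to C_{M-i}(L,f)[-1]\to T(L,f)\to C_M(L,f)\to0 .\leqno(4)$$

\section{Main theorems on the weight filtrations}

\subsection{The maps can and var along a chain}

\noindent{\em {\bf Key lemma.} Let $i\notin I$, and let $\tau$ be a chain containing $I\cup i$, and also $I$ unless $I$ is empty. On $\Gr^\tau L$ and $\Gr^\tau L'$ let a subscript denote the relative weight $m(I\cup i)-m(I)$. For $c\ge2$ the maps
$$\var:(\Gr^\tau L')_{1-c}\to(\Gr^\tau L)_{-c},\qquad\can:(\Gr^\tau L)_c\to(\Gr^\tau L')_{c-1}$$
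are bijective. If $I=\emptyset$ the same holds for $c=1$.}

\smallskip
By (3) these maps are homogeneous, so they are then bijective on each multigraded piece. The sign argument below is that of [Sa, Lemme 5.2.15].

\smallskip
\noindent Proof. The statement passes to direct summands, so we may assume that $L$ is an orbit. We have $\var\circ\can=N_i$. By (R1), for $c\ge1$ the first map is therefore surjective and the second injective. The relative weights are symmetric about $0$, so it remains to prove
$$\dim(\Gr^\tau L')_{1-c}\le\dim(\Gr^\tau L)_{-c}.$$
These dimensions do not depend on the other members of $\tau$. For $I=\emptyset$ they are equal for all $c\geq1$, as one sees on a Jordan block of $N_i$.

For $I\ne\emptyset$, take the two-variable orbit $(L,N_I,N_i)$ and its descent $L'$. Let $H$ and $H'$ be their bigraded spaces. We must show that $\var:H'\to H$ is injective in negative relative weights.

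Its kernel is a bigraded sub-Hodge structure. It is stable under the $\mathfrak{sl}_2$ of $N_I$, because $\var$ commutes with $N_I$ and preserves $m(I)$. It is killed by $N_i=\can\circ\var$. Suppose that it is nonzero in relative weight $-b<0$. Then it contains $N_i^bx$ for some $x\neq0$ which is primitive for both operators, of weights $(m,b)$ and of pure type $(p,q)$.

The vector $u=\var x$ has type $(p,q)$ and weights $(m,b-1)$. It is primitive for $N_I$, and also for $N_i$, since $N_i^bu=0$. The definition of $S'$ gives $S'(x,\can v)=-S(\var x,v)$. Hence
$$S'(x,N_I^mN_i^b\bar x)=-S(u,N_I^mN_i^{b-1}\bar u).$$
After multiplication by $\sqrt{-1}^{\,p-q}$, the left side is positive and the right side is $\le0$, by (R2) for $L'$ and for $L$. This is a contradiction. \hfill$\square$

\subsection{Descent}

\noindent{\em {\bf Theorem (descent).} Let $i\in M$ and $L'=N_iL$.

i) If $f(I\cup i)\le f(I)-1$ for all $I\subset M-i$, then
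$\var:C(L',f+e_i)\to C(L,f)$ is a quasi-isomorphism.

ii) If $f(I\cup i)\ge f(I)+1$ for all $I\subset M-i$, then
$\can:T(L,f)\to T(L',f-e_i)$ is a quasi-isomorphism.}

\smallskip
\noindent Proof. The maps are defined by (3). Given a chain, remove $i$ from its members and discard $\emptyset$ and repetitions. We obtain a chain $\sigma=(I_1\subset\dots\subset I_r=M-i)$; put $I_0=\emptyset$. The chains of $T$ lying over $\sigma$ are
\begin{align*}
\tau_j&=(I_1,\dots,I_j,\ I_j\cup i,\dots,I_r\cup i),&&0\le j\le r,\\
\rho_j&=(I_1,\dots,I_{j-1},\ I_j\cup i,\dots,I_r\cup i),&&1\le j\le r+1 .
\end{align*}
Those of $C$ are the same, except for $\rho_{r+1}=\sigma$. Put $A_j=L_f(\tau_j)$ and $B_j=L_f(\rho_j)$.

Filter the complexes by the length of $\sigma$. The graded complex is a direct sum, over $\sigma$, of two-term complexes $\bigoplus A_j\to\bigoplus B_j$. Here $A_j$ maps by signed inclusions to $B_j$ and $B_{j+1}$, when these occur. It suffices to treat each of these complexes.

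i) For $C$, the terms with index $\ge j$ form a subcomplex. The successive quotients are $A_0$ and the injections $A_j\to B_j$ for $1\le j\le r$. So we need $\var$ to be bijective on $A_0$ and on each $B_j/A_j$.

By (R1), the graded pieces of $B_j/A_j$ are the pieces of $\Gr^{\tau_j}L$ with $m(I_j)>f(I_j)$ and with $m\le f$ on the other members of $\tau_j$. Their relative weight satisfies
$$m(I_j\cup i)-m(I_j)\le f(I_j\cup i)-f(I_j)-1\le-2 .$$
The graded pieces for $(L',f+e_i)$ are indexed by the corresponding degrees $m+e_i$. By the key lemma $\var$ is bijective on each of them, hence on $B_j/A_j$. The pieces of $A_0$ have $m(\{i\})\le f(\{i\})\le-1$, and the case $I=\emptyset$ of the lemma applies.

ii) For $T$, the terms $A_0,\dots,A_j$ and $B_1,\dots,B_{j+1}$ form a subcomplex. So we need $\can$ to be bijective on $B_{j+1}/A_j$ for $0\le j\le r$. The graded pieces of this quotient are those of $\Gr^{\tau_j}L$ with $m(I_j\cup i)>f(I_j\cup i)$ and $m\le f$ on the other members. Their relative weight is at least $f(I_j\cup i)+1-f(I_j)\ge2$, and the key lemma applies again. \hfill$\square$

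\subsection{The images of monomials}

\noindent{\it Proof of Theorem A.} For $K\subset M$ put
$$D_K=\Tot_{J\subset M}\;C_K(N^{\alpha_J}L,\ \alpha_{M-J}),$$
where the function is restricted to subsets of $K$ and the map from $J$ to $J\cup i$ is $\pm\can^{\alpha_i}$. Then $D_\emptyset$ is the right side of (1).

Start from $C(L,\alpha_{M-J}-\alpha_J)$ and apply part i) of the descent theorem $\alpha_i$ times for each $i\in J$. This is allowed, because the increments of the function in the direction $i$ are successively $-\alpha_i,\dots,-1$. So the inclusions $N^{\alpha_J}L\subset L$ define a quasi-isomorphism from $D_M$ to the left side of (1).

Now let $i\in K$, and form $T$ with the variables in $K$. For $i\notin J$, part ii), applied $\alpha_i$ times, shows that
$$\can^{\alpha_i}:T(N^{\alpha_J}L,\alpha_{M-J})\to T(N^{\alpha_{J\cup i}}L,\alpha_{M-J-i})$$
is a quasi-isomorphism. The total complex of the $T$'s over all $J$ is therefore acyclic. By (4), $D_K\simeq D_{K-i}$. Removing the elements of $M$ one at a time gives $D_M\simeq D_\emptyset$. \hfill$\square$

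\smallskip
\noindent{\em {\bf Corollary.} Under Hypothesis 2, the rank of $N^\alpha$ on $L^p$ is
$$\sum_{J\subset K\subset M}(-1)^{|K-J|}\;\chi\Big(C_K\big(L^{p-\alpha(J)},\ \alpha_{K-J}-\alpha_J\big)\Big).\leqno(5)$$
In particular it depends only on the dimensions of the pieces of the $\Gr^\tau L^q$, for $\tau$ a maximal chain and $q\geq0$.}

\smallskip
\noindent Proof. Apply (1) to the variables in $K$, and take Euler characteristics in the graded part that begins with $L^p$. The right side gives $\sum_{J\subset K}(-1)^{|J|}\dim N^{\alpha_J}L^p$. Multiply by $(-1)^{|K|}$ and sum over $K$. Only $J=M$ survives. \hfill$\square$

\subsection{Vanishing}

\noindent{\it Proof of Theorem B.} Since $N_iQ=0$ for all $i$, we have $Q\subset\ker N_I\subset W^I_0L$ for all $I$.

\smallskip
{\it The modular case.} Let $f=-\alpha$ with $\alpha\in\Z^n$, and let $\alpha^+$ be the positive part of $\alpha$. Give $L'=N_iL$ the grading induced from $L$. Then $\var$ has degree $0$, and the lowest piece of $L'$ is $Q\cap L'$. Applying part i) of the descent theorem $\alpha_i^+$ times for each $i$, we obtain a quasi-isomorphism
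$$C\big((N^{\alpha^+}L)^0,\ \alpha^+-\alpha\big)\to C(Q,-\alpha).$$
The function $\alpha^+-\alpha$ is nonnegative, so every summand on the left is the whole space $Q_{\alpha^+}$. Hence $C(Q,-\alpha)$ is a resolution of
$$\bigcap_IW^I_{-\alpha(I)}Q=Q_{\alpha^+}.\leqno(6)$$

{\it An auxiliary system.} Let $f$ be submodular. Choose $\mu\in\N^n$ so large that $r=f+\mu$ is strictly increasing. Then $r$ is an integral polymatroid. By Helgason's construction [He] there is a matroid on a set $E=\bigsqcup E_i$ with $\operatorname{rk}\bigcup_{i\in I}E_i=r(I)$. Let $A$ be its augmented Chow ring over $\C$, let $d=r(M)$, and put $h_i=h_{E_i}$.

By (R5), the $h_i$ together with an ample class span a cone whose interior polarizes the Hodge--Tate structure on $A$. They therefore generate a nilpotent orbit [CKS1]. Omitting the ample class, we see that $(A,h_1,\dots,h_n)$ is polarizable. We let $A^p$ be the part of degree $d-p$, so that $A^0$ is the line of top degree.

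By Poincar\'e duality and the degree formula, $h^\beta\ne0$ implies $\beta(I)\le r(I)$ for all $I$. Conversely, these inequalities give $\deg(h^\beta h_E^{d-|\beta|})=1$. For each $k\le r(I)$ they have a solution supported on $I$ with $|\beta|=k$: take an independent set of size $k$ in $\bigcup_{i\in I}E_i$. All degrees of monomials are nonnegative, so $(\sum_{i\in I}h_i)^k\ne0$ exactly when $k\le r(I)$. By duality, $A^0$ lies in the image of this operator exactly for those $k$. Thus $A^0$ has weight $-r(I)$ for $W^I$.

\smallskip
{\it The general case.} The system $L\otimes A$, with operators $\tilde N_i=N_i\otimes1+1\otimes h_i$, satisfies Hypotheses 1 and 2. Its lowest piece is $Q\otimes A^0$, and its filtrations are the tensor product filtrations. Hence
$$W^I_{-\mu(I)}(Q\otimes A^0)=W^I_{f(I)}Q\otimes A^0,\qquad C(Q\otimes A^0,-\mu)=C(Q,f)\otimes A^0 .$$
By the modular case this complex has no higher cohomology, and its $H^0$ is $(Q\otimes A^0)\cap\tilde N^\mu(L\otimes A)$.

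Expand $\tilde N^\mu$ by the binomial formula. It follows that $H^0C(Q,f)$ is contained in the sum of the $Q_{\mu-\beta}$ with $0\le\beta\le\mu$ and $h^\beta\ne0$. For such $\beta$, the vector $\alpha=\mu-\beta$ satisfies $\alpha(I)\ge\mu(I)-r(I)=-f(I)$. This gives one inclusion in (2), and the other follows from (6). \hfill$\square$

\section{Toric bundles, syzygies and examples}

\subsection{The bundle on the permutohedral variety}

Let $X_M$ be the permutohedral variety. Its fan lies in $\mathbb R^n/\mathbb R(1,\dots,1)$ and has one cone for each chain containing $M$. Its invariant divisors $D_I$ are indexed by the proper nonempty subsets $I$.

Fix $k\in\Z$ and $a\in\Z^n$ with $a(M)=k$. By (R1), the filtrations $W^I_{a(I)+\bullet}$ on $\Gr^{W^M}_kL^p$ satisfy Klyachko's compatibility condition [Kl]. They define a toric vector bundle $\mathcal L^p_k$ on $X_M$, and changing $a$ only changes its linearization.

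\smallskip
\noindent{\em {\bf Corollary.} For every nef line bundle $\mathcal A$ on $X_M$ and all $j>0$,
$$H^j(X_M,\mathcal L^0_k\otimes\mathcal A)=0 .$$
The same holds for any tensor product of Schur functors of such bundles, coming from the same system or from different ones.}

\smallskip
\noindent Proof. Write $\mathcal A=\mathcal O(\sum g(I)D_I)$, with $g$ submodular and $g(M)=0$. Let $u\in\Z^n$, $u(M)=0$, be a character of the torus, and put $f=a+g+u$. Let $f'$ be $f$ with the value at $M$ lowered by $1$. The $u$-component of the cellular \v Cech complex of the affine toric charts is $C(Q,f)/C(Q,f')$. Both $f$ and $f'$ are submodular, so the first assertion follows from Theorem B.

A tensor product of such bundles is a direct summand of the bundle attached to the tensor product of the systems. A Schur functor is a summand of a tensor power. \hfill$\square$

\subsection{Syzygies and inequalities}

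In this subsection $L$ is an orbit, graded by the first index of Deligne's bigrading. Let $Q(m)$ be the summand of $Q$ of weight $-m$ in this bigrading, and put
$$R(m)=\bigoplus_{\alpha\in\Z^n}Q(m)_{\alpha^+}.$$
This is a finitely generated $\C[t_1,\dots,t_n]$-module, where $t_i$ acts by the inclusion from index $\alpha$ to index $\alpha-e_i$. By (6) it is the Rees module of the whole family of filtrations $W^I$.

\smallskip
\noindent{\em {\bf Proposition.} The module $R(m)$ has a linear resolution: $\operatorname{Tor}_j(R(m),\C)_\alpha$ vanishes unless $\alpha\in\N^n$ and $|\alpha|=m-j$. Consequently, for $\alpha\in\N^n$,
$$(-1)^{m-|\alpha|}\sum_{J\subset M}(-1)^{|J|}\;\chi\Big(C\big(Q(m),\,-\alpha-\textstyle\sum_{i\in J}e_i\big)\Big)\ \ge\ 0 .\leqno(7)$$}

\noindent Proof. If some $\alpha_i<0$, the Koszul complex of $R(m)$ in index $\alpha$ is the cone of an identity map, hence acyclic.

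For $\alpha\in\N^n$ put $V=N^\alpha L$. The Koszul complex is then a Hodge component of the complex of inclusions
$$\cdots\to\bigoplus_{i<j}N_iN_jV\to\bigoplus_iN_iV\to V .$$
The forms of (R3) identify this complex with the dual of the complex (R4) for $V$. Its homology therefore has weights $\ge0$. The term of degree $j$ of our component has weight $|\alpha|+j-m$. This weight is $\le0$ whenever the term is nonzero, because the $N_i$ kill it. So homology occurs only when $|\alpha|+j=m$.

Taking Euler characteristics and applying Theorem B gives (7). \hfill$\square$

\smallskip
The left side of (7) depends only on the numerical types of the $SL_2$-orbits. Thus (7), and the nonnegativity of (5), are necessary conditions for a given collection of types to come from one nilpotent cone. We do not claim that they are sufficient.

\subsection{Examples}

\paragraph{Products of linear ideals.} Let $E_1,\dots,E_n$ be subspaces of a Hermitian space $E$. Let $H=H^1\oplus H^0$ consist of two copies of $E$, and let $N_i:H^1\to H^0$ be the orthogonal projection on $E_i$. This is a polarizable system of weight one.

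For $L=\Sym^DH$ we have $Q=\Sym^DE$, and $W^I_{-k}Q$ is the part of degree $D$ of the ideal $(\sum_{i\in I}E_i)^k$. The part of degree $D$ of $\prod(E_i)^{\alpha_i}$ lies between the two sides of (6). We recover the decomposition of Conca and Herzog [CH] over $\C$:
$$\prod_i(E_i)^{\alpha_i}=\bigcap_{I\neq\emptyset}\Big(\sum_{i\in I}E_i\Big)^{\alpha(I)} .$$

\paragraph{Nef classes.} Let $\omega_1,\dots,\omega_n$ be nef classes on a compact K\"ahler manifold $Y$ of dimension $d$. They make $H^*(Y,\C)$ a polarizable system [Ca]: add a K\"ahler class to obtain an orbit, then omit it. Take $L^p=\bigoplus_qH^{d-p,q}(Y)$, so that $Q=H^*(Y,K_Y)$.

Put $\omega_I=\sum_{i\in I}\omega_i$. For $k\geq0$ we have $W^I_{-k}Q=Q\cap\omega_I^kL$. By duality and conjugation, (6) says the following. A holomorphic form $\eta$ satisfies $\omega^\alpha\eta=0$ in cohomology if and only if it is a sum of holomorphic forms $\eta_I$ with $\omega_I^{\alpha(I)}\eta_I=0$. The vanishing in Theorem B extends this description to an exact sequence.

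\paragraph{The next Hodge piece.} Let $n\ge3$ and $E=\C^n/\C(1,\dots,1)$. Form $H$ as in the first example, from the images $E_i$ of the coordinate lines. Let $P=P^1\oplus P^0$ be the two-dimensional system in which all the $N_i$ are equal and nonzero. Then $L=H\otimes P$ has weight two.

The complex $C(L^1,0)$ has the direct summand $C(H^0\otimes P^1,0)$. Its term at a chain with smallest member $I$ is $\sum_{i\in I}E_i$. The analogous complex with terms $\C^I$ is acyclic: on the $i$-th coordinate, inserting $\{i\}$ in a chain is a contracting homotopy. It maps onto our summand, and the kernel is a line placed at the chain $(M)$, in degree $n-1$. Hence
$$H^{n-2}C(L^1,0)\ne0 .$$
So Theorem B does not extend to $L^1$. Already in weight two, no bound independent of $n$ holds for the degrees in which $C(L^1,f)$ has cohomology.

\end{document}
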